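\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\move}{\mathrm{move}}
\newcommand{\gain}{\mathrm{gain}}

\title{Stochastic $k$-Server with Independent Requests:\\ An Optimal Competitive Ratio without Tree Embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the $k$-server problem, $k$ servers move in a metric space to visit requests that are revealed one at a time. The objective is the total distance traveled. For adversarial requests, the optimal randomized competitive ratio is $\Theta(\log^2 k)$.

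We consider requests that are drawn independently from arbitrary, non-identical distributions. We give a polynomial-time $O(\log k)$-competitive algorithm for every finite metric space, which sees the distributions only through samples. The ratio is optimal. Thus the randomized $k$-server conjecture, although false in general, holds for independent requests. To our knowledge, this bound was previously known only for identical distributions. Like Li, Vitercik, and Yang in online matching, we never pay for the distortion of a tree embedding. We bound the cost of the algorithm directly on a deterministic family of balls with dyadic radii, and we compare it with lower bounds on the offline optimum in the original metric.
\end{abstract}

\section{Introduction}

The $k$-server problem~\cite{MMS90} is one of the central problems of competitive analysis. There are $k$ servers in a metric space with $n$ points. Requests appear one by one, and some server must visit each request before the next one is revealed. The algorithm pays the distance that its servers travel. On a uniform metric this is paging, and on a road network it describes the dispatch of a fleet of service vehicles.

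For adversarial requests, the optimal deterministic ratio is $k$~\cite{MMS90,CKZ26}. The \emph{randomized $k$-server conjecture} predicted that randomization gives ratio $O(\log k)$ on every metric, as it does for paging~\cite{FKL91}. After a series of polylogarithmic upper bounds~\cite{BBMN15,BCLLM18}, the conjecture was refuted by an $\Omega(\log^2 k)$ lower bound on spaces with $k+1$ points~\cite{BCR23}. A recent preprint proves a matching $O(\log^2 k)$ upper bound~\cite{Ope26}.

In many applications demand is random, but its distribution changes over the day. The \emph{stochastic $k$-server problem} of \cite{DEHLS17} captures this by drawing each request independently from its own distribution. That paper competes with the best \emph{online} policy. It obtains a $3$-approximation on the line and the circle, and an $O(\log n)$-approximation on general metrics through tree embeddings. For the stronger \emph{offline} benchmark, \cite{Sto26} recently proved an $O(\log k)$ ratio when the distribution does not change, by stationing the servers at $k$-median centers.

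Fixed stations do not suffice when the distributions change. To our knowledge, the best competitive ratio known for that case on general metrics was the adversarial $O(\log^2 k)$. In this paper, we determine the optimal ratio.

\subsection{Our Results}

\paragraph{Main result.} For every finite metric space and all independent request distributions, we give an $O(\log k)$-competitive algorithm against the offline optimum (Theorem~\ref{thm:main}). For $T$ requests, it uses $O(k\log(nT))$ samples from each distribution and runs in polynomial time. The ratio does not depend on $n$, $T$, or the aspect ratio, and no smoothness is assumed. A classical $\Omega(\log k)$ lower bound shows that it is optimal. Table~\ref{tab:comparison} compares the result with earlier work.

\begin{table}[t]
\centering\small
\begin{tabular}{@{}llllll@{}}
\toprule
\textbf{Requests} & \textbf{Metric} & \textbf{Knowledge} & \textbf{Benchmark} & \textbf{Ratio} & \textbf{Reference}\\
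\midrule
Adversarial & General & None & Offline & $\Theta(\log^2 k)$ & \cite{BCR23,Ope26}\\
Independent & Line, circle & Full & Online & $3$ & \cite{DEHLS17}\\
Independent & General & Full & Online & $O(\log n)$ & \cite{DEHLS17}\\
i.i.d. & General & Full & Offline & $\Theta(\log k)$ & \cite{Sto26}\\
\midrule
Independent & General & Samples & Offline & $\Theta(\log k)$ & \textbf{This paper}\\
\bottomrule
\end{tabular}
\caption{Guarantees for randomized $k$-server algorithms.}
\label{tab:comparison}
\end{table}

\paragraph{A rounding theorem.} One ingredient may be useful elsewhere. On any metric, we round a fractional motion of $k+\frac12$ servers to a motion of $k$ integral servers (Theorem~\ref{thm:round}). Movement grows by a factor $O(\log k)$, whereas the distance from each point to the servers grows only by a constant factor, up to negligible additive terms.

\paragraph{Discussion.} As is usual for $k$-server, the guarantee has an additive term. It is $O(k)$ times the diameter and does not depend on $T$ or the distributions. Since no online policy beats the offline optimum, the result also improves the $O(\log n)$ factor of \cite{DEHLS17} to $O(\log k)$, up to this additive term.

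\subsection{Technical Overview}

The standard approach to general metrics embeds the space into a random tree~\cite{FRT04} and multiplies the distortion by the competitive ratio on the tree. Independence does not help this approach, because the two factors can still be $\Omega(\log n)$ and $\Omega(\log k)$.

Li, Vitercik, and Yang~\cite{LVY25} avoid such a product for online metric matching in $[0,1]^d$. They fix a deterministic dyadic decomposition and bound the absolute cost of their algorithm cell by cell. They compare this with a separate lower bound on the offline optimum in the original metric, obtained in part by counting forced crossings of interval boundaries. Samples stand in for the unknown requests. We likewise use samples and avoid this product for $k$-server, which they name as a possible target but do not study. A general metric has no canonical grid, so our cells are built from the samples and change over time.

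We solve each sampled sequence offline and average the solutions. This gives a fractional motion whose expected cost is that of the offline optimum. We round it with two families of balls. A \emph{core} surrounds an isolated clump of about one unit of mass, which we gather at a single point. An \emph{anchor} holds more than one unit, and we guarantee a server near it. A request that finds a core empty then pays only about the radius of that core.

Two arguments bound the offline optimum from below. First, if a core is often empty while requests are likely to fall in it, the offline servers must often cross its boundary. This loses a factor $O(\log k)$, but the cores are disjoint, so the loss is incurred once and not at every scale. Second, if many requests fall where the average solution has little mass, the offline servers must keep visiting and leaving these places.

The remaining difficulty is that one moving particle can disturb balls at arbitrarily many scales. When it does, it is surrounded by a correspondingly large mass, which must also have moved. Spreading the charge over this mass gives a harmonic sum, and hence a factor $O(\log k)$ (Lemma~\ref{lem:watch}). The logarithmic losses add instead of multiplying.

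\subsection{Related Work}

\paragraph{Further related work on $k$-server.} Smoothed analysis gives ratios polylogarithmic in $k/\sigma$ for $\sigma$-smooth requests in a normed space, even when they are correlated~\cite{CU25}. Following a schedule that ignores the realized requests (Lemma~\ref{lem:schedule}) is the strategy of \cite{DEHLS17}. Adding a fraction of a server in order to absorb tiny deficits is a device from \cite{BCLLM18}.

\paragraph{Rounding for $k$-median.} Cores and anchors are time-varying relatives of the bundles and matched pairs used to round the $k$-median relaxation~\cite{CGTS02,CL12}. The new issue here is the cost of maintaining them while the mass moves.

\paragraph{Online algorithms with samples.} Offline solutions of sampled inputs have guided online algorithms for Steiner tree~\cite{GGLS08} and for metric matching~\cite{YY26,LVY25}.

\section{Preliminaries}

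Let $(X,d)$ be a metric space with $n\ge2$ points and diameter $\Delta$, and let $B(z,r)$ denote a closed ball. The $k$ servers start at given points. The requests $\xi_1,\dots,\xi_T$ are independent with $\xi_t\sim\D_t$, and $\D:=\prod_t\D_t$. We write $\cost(\mathcal A;\D)$ for the expected cost of an algorithm $\mathcal A$, and $\opt$ for the expected cost of the offline optimum. The algorithm is \emph{$\alpha$-competitive} if $\cost(\mathcal A;\D)\le\alpha\cdot\opt+\beta$, where $\beta$ depends only on $k$ and the metric.

All constants hidden in $O(\cdot)$ are absolute. Let $L:=\log_2(2k)$, and let $r_0$ be the power of two in $(\Delta/2T,\Delta/T]$. A \emph{scale} is a power of two that is at least $r_0$.

We write $\one_y$ for a unit mass at $y$, and $h(g):=\sum_xh(x)g(x)$ for a signed measure $h$ and a function $g$. If $h$ has total mass zero, its transportation norm $\|h\|$ is the maximum of $h(g)$ over $1$-Lipschitz $g$.

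\subsection{Schedules}

A \emph{schedule} is a sequence $C=(C_1,\dots,C_T)$ of multisets of $k$ points. Let $\move(C)$ be the sum over $t\ge2$ of the cost of a cheapest perfect matching between $C_{t-1}$ and $C_t$.

\begin{lemma}\label{lem:schedule}
Given a random schedule $C$ that is independent of the requests, there is an online algorithm with expected cost at most $k\Delta+\E[\move(C)]+2\sum_{t,x}\D_t(x)\,\E[d(x,C_t)]$.
\end{lemma}
\begin{proof}
At time $t$, move to $C_t$, and send the nearest server to $\xi_t$ and back.
\end{proof}

A \emph{fractional schedule} is a finite set of \emph{particles} $p$, each with a weight $w_p>0$ and positions $p(1),\dots,p(T)$. Let $\mu_t:=\sum_pw_p\one_{p(t)}$. The \emph{step} of $p$ at time $t\ge2$ goes from $p(t-1)$ to $p(t)$, and its cost is $w_p$ times its length. The total cost of all steps is denoted by $M$. We repeatedly use the following observation: a particle that goes from $B(z,r)$ to the outside of $B(z,r')$ makes steps that start in $B(z,r')$ and have total length at least $r'-r$.

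\subsection{Charging Inflows}

\begin{definition}[Watches]
A \emph{watch} $W$ has a center $z$, a radius $r\in2^\Z$, a weight $\omega>0$, and times $t_0<t_1$ such that $\mu_{t_0}(B(z,2r))\le2$. It is \emph{open} at the times $t_0\le t<t_1$, and
\[
\gain(W):=\min\big\{1,\ \big(\mu_{t_1}(B(z,r))-\mu_{t_0}(B(z,2r))\big)^+\big\}.
\]
A finite family of watches is \emph{sparse} if the following hold at every time $t$.
\begin{enumerate}
\item[(W1)] For every point $y$ and radius $r$, the open watches of radius $r$ with $y\in B(z,2r)$ have total weight at most $1$.
\item[(W2)] The open watches can be given pairwise disjoint sets of particles, such that the set of each watch has weight at least $\omega/2$ and lies in $B(z,2^{12}r)$ at time $t$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:watch}
If the particles have total weight at most $k+\frac12$, then every sparse family satisfies $\sum_W\omega_W\,r_W\,\gain(W)=O(LM)$.
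\end{lemma}

The proof is given in Appendix~\ref{app:watch}.

\section{Rounding Algorithm}

Throughout this section, we fix a fractional schedule of total weight $k+\frac12$. Let $\rho_t(x)$ be the least $u\ge0$ with $\mu_t(B(x,u))\ge0.9$. The rounding produces a family of \emph{cores}. A core $A$ has a center $z_A$, a radius $r_A$, and an interval of times at which it is \emph{alive}. Its \emph{zone} is $Z_A:=B(z_A,7r_A)$.

\begin{theorem}\label{thm:round}
One can compute in polynomial time a deterministic family of cores and a random schedule $C$ with the following properties.
\begin{enumerate}
\item[(a)] Cores that are alive at the same time have disjoint zones.
\item[(b)] $\E[\move(C)]+\sum_Ar_A=O(LM+k\Delta)$.
\item[(c)] For all $t$ and $x$, with the sum over the cores alive at time $t$ such that $x\in B(z_A,4r_A)$,
\[
\E[d(x,C_t)]=O\Big(r_0+\rho_t(x)+\sum_Ar_A\big(1-\mu_t(B(z_A,6r_A))\big)^+\Big).
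\]
\end{enumerate}
\end{theorem}

The sum in (c) has at most one term. It is the missing mass of the core around $x$, multiplied by the distance to a backup server. Neither this term nor $\rho_t(x)$ carries a factor $L$.

The theorem rests on the next lemma, which concentrates the mass at single points. Let $R_t(x)$ be the least $u\ge r_0$ with $\mu_t(B(x,u))>1.4$.

\begin{lemma}\label{lem:nu}
One can compute in polynomial time cores satisfying (a), and measures $\nu_1,\dots,\nu_T$ of mass $k+\frac12$, such that $\sum_{t\ge2}\|\nu_t-\nu_{t-1}\|+\sum_Ar_A=O(LM+k\Delta)$ and the following hold for all $t$ and $x$.
\begin{enumerate}
\item[(i)] Some point $y$ with $d(x,y)=O(R_t(x))$ has $\nu_t(y)\ge1$.
\item[(ii)] If $R_t(x)>200\max\{r_0,\rho_t(x)\}$, then there are an alive core $A$ and a point $y$ with $x\in B(z_A,4r_A)$, $R_t(x)\le200r_A$, $d(x,y)\le9\rho_t(x)$, and $\nu_t(y)\ge1-3(1-\mu_t(B(z_A,6r_A)))^+$.
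\end{enumerate}
\end{lemma}

We first derive the theorem, and prove the lemma in Sections~\ref{sec:cores}--\ref{sec:nu}.

\begin{proof}[Proof of Theorem~\ref{thm:round}]
Build a layered network with one arc for each pair $(y,t)$, carrying flow $\nu_t(y)$. Join consecutive layers by an optimal transport from $\nu_{t-1}$ to $\nu_t$. Return the flow from the last layer to the first through a single arc of value $k+\frac12$.

By the integrality of network flows, a circulation is the expectation of a random integral circulation that rounds every arc value up or down, and this can be sampled in polynomial time~\cite{Sch03}. The return arc has value $k$ with probability $\frac12$. Conditioning on this event gives a schedule $C$ with
\[
\E[\move(C)]\le2\sum_{t\ge2}\|\nu_t-\nu_{t-1}\|\qquad\text{and}\qquad\Pr[y\notin C_t]\le2(1-\nu_t(y))^+.
\]
This proves (b). By (i), we always have $d(x,C_t)=O(R_t(x))$, which gives (c) if $R_t(x)\le200\max\{r_0,\rho_t(x)\}$. Otherwise, (ii) gives $\E[d(x,C_t)]\le9\rho_t(x)+\Pr[y\notin C_t]\cdot O(r_A)$, and (c) follows.
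\end{proof}

\subsection{Cores}\label{sec:cores}

For a point $z$ and a scale $r$, the pair $(z,r)$ is
\begin{itemize}
\item \emph{eligible} at time $t$ if $\mu_t(B(z,r))\ge0.9$ and $\mu_t(B(z,100r))\le1.4$;
\item \emph{valid} at time $t$ if $\mu_t(B(z,2r))\ge0.8$ and $\mu_t(B(z,16r))\le1.5$.
\end{itemize}
Two pairs \emph{overlap} if their balls $B(z,2r)$ intersect. An eligible pair has $100r<\Delta$, so only $O(\log(2T))$ scales matter.

We start with no cores. At each time, we first discard the cores that are no longer valid. We then scan the eligible pairs in order of decreasing radius. A pair becomes a new core unless it overlaps a current core of at least its own radius. A new core \emph{replaces} the smaller cores that it overlaps, and these are discarded. The cores present after this update are the alive ones. They are valid and pairwise non-overlapping. Moreover, every eligible pair overlaps an alive core of at least its own radius.

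\begin{lemma}\label{lem:cores}
Alive cores have disjoint zones, and $\sum_Ar_A=O(LM+k\Delta)$.
\end{lemma}
\begin{proof}
Let $(z,r)$ and $(z',r')$ be alive, with $r'\le r$. If $d(z,z')\le14r$, then $B(z,16r)$ contains two disjoint balls of mass at least $0.8$, contradicting validity. Hence the zones are disjoint. If $r=r'$, the same argument at the creation of the later core, using eligibility, gives $d(z,z')>98r$.

A new core $(z,r)$ replaces at most one core, since otherwise $B(z,6r)$ would have mass at least $1.6$. The replaced core has radius at most $r/2$. Replaced cores therefore account for at most half of $\sum_Ar_A$. The others are of three kinds.

First, $O(k)$ cores are alive at time $T$, and they contribute $O(k\Delta)$.

Second, suppose that a core is discarded because $\mu_t(B(z,2r))<0.8$. Since its creation, mass at least $0.1$ has gone from $B(z,r)$ to the outside of $B(z,2r)$. The steps that start in $B(z,2r)$ while the core is alive thus cost at least $0.1r$. By disjointness, these cores contribute $O(M)$.

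Third, suppose that a core is discarded because $\mu_t(B(z,16r))>1.5$. Associate with it the watch of center $z$, radius $16r$, and weight $1$ that runs from its creation to its removal. The gain is at least $0.1$. Condition (W1) holds because $d(z,z')>98r$ for equal radii, and (W2) holds with the particles in $B(z,2r)$. By Lemma~\ref{lem:watch}, these cores contribute $O(LM)$.
\end{proof}

\subsection{Anchors}\label{sec:anchors}

For a point $z$ and a scale $s$, the pair $(z,s)$ is
\begin{itemize}
\item \emph{admissible} at time $t$ if $\mu_t(B(z,s))\ge1.2$ and, in case $s/32$ is a scale, $\mu_t(B(y,s/32))<1.2$ for all $y\in B(z,32s)$;
\item \emph{intact} at time $t$ if $\mu_t(B(z,2s))\ge1.1$ and, in case $s/64$ is a scale, $\mu_t(B(y,s/64))<1.3$ for all $y\in B(z,32s)$.
\end{itemize}
An admissible pair is intact and has $s<32\Delta$. Pairs $(z,s)$ and $(z',s')$ \emph{conflict} if $d(z,z')\le20\max\{s,s'\}$, or if $s=s'$ and $d(z,z')\le70s$.

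We start with no anchors. At each time, we discard the anchors that are no longer intact. We then add admissible pairs as new anchors, for as long as this is possible without creating a conflict. The anchors present after this update are alive. The \emph{pool} of an anchor $a=(z_a,s_a)$ is $B(z_a,3s_a)$. Alive anchors have disjoint pools.

\begin{lemma}\label{lem:anchors}
For all $t$ and $x$, some alive anchor $a$ has $s_a\le64R_t(x)$ and $d(x,z_a)\le1400R_t(x)$. Moreover, $\sum_as_a=O(LM+k\Delta)$.
\end{lemma}
\begin{proof}
Let $s$ be the scale in $[R_t(x),2R_t(x))$, and start from the pair $(x,s)$. While the current pair $(z,u)$ is not admissible, replace it by a pair $(y,u/32)$ with $y\in B(z,32u)$ and $\mu_t(B(y,u/32))\ge1.2$. This ends at an admissible pair $(z,u)$ with $u\le s$ and $d(x,z)\le34s$. That pair conflicts with some alive anchor $a$, possibly itself.

If $s_a\ge64s$, then $d(x,z_a)\le21s_a$ and $\mu_t(B(x,s_a/64))>1.4$, so $a$ is not intact. Hence $s_a\le32s$ and $d(x,z_a)\le34s+640s$. This proves the first claim.

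As in Lemma~\ref{lem:cores}, the anchors alive at time $T$ contribute $O(k\Delta)$, and those discarded because $\mu_t(B(z,2s))<1.1$ contribute $O(M)$. Any other anchor is discarded because $\mu_t(B(y,s/64))\ge1.3$ for some $y\in B(z,32s)$. At its creation, $B(y,s/32)$ had mass less than $1.2$. The watch of center $y$, radius $s/64$, and weight $1$ over the life of the anchor thus has gain at least $0.1$. Condition (W1) holds because anchors of equal radius are more than $70s$ apart. Condition (W2) holds with the particles in $B(z,2s)$. Lemma~\ref{lem:watch} completes the proof.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:nu}}\label{sec:nu}

We use the following \emph{product rule}. Suppose that $\varphi:X\to[0,1]$ is $(1/r)$-Lipschitz, that $F$ is $c$-Lipschitz, and that $|F|\le c'r$ wherever $\varphi\neq0$. Then $\varphi F$ is $(c+c')$-Lipschitz. Indeed, when $\varphi(x)\ne0$ we can write its increment as $(\varphi(x)-\varphi(x'))F(x)+\varphi(x')(F(x)-F(x'))$.

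\paragraph{Gathering the cores.} For a core $A=(z,r)$, let $\varphi_A(x):=\min\{1,(7-d(x,z)/r)^+\}$. While $A$ is alive, its mass is $m_A(t):=\mu_t(\varphi_A)\le1.5$, and its \emph{deficit} is
\[
\delta_A(t):=(1-m_A(t))^+\le\big(1-\mu_t(B(z,6r))\big)^+.
\]
Let $f_t(y):=\sum_x\mu_t(x)\varphi_A(x)d(x,y)$. The \emph{median} $y_A(t)$ minimizes $f_t(y)+d(y,y_A(t-1))/10$ over $y\in Z_A$, where $y_A:=z$ before the core is created. For every $x$ and $u$,
\begin{equation}\label{eq:median}
\text{if $\varphi_A=1$ on $B(x,u)$ and $\mu_t(B(x,u))\ge0.9$, then $d(x,y_A(t))\le9u$.}
\end{equation}
To see this, let $D:=d(x,y_A(t))$ and assume that $D>2u$. Minimality and the triangle inequality give $D/10\ge f_t(y_A(t))-f_t(x)\ge0.9(D-2u)-0.6D$, so $D\le9u$.

Define the \emph{local cost} $c_A(t)$ as $r_A$ if $A$ is created or discarded at time $t$. If $A$ is alive at both $t-1$ and $t$, let $c_A(t)$ be $d(y_A(t-1),y_A(t))$ plus the cost of the steps at time $t$ with an endpoint in $Z_A$. In the latter case, minimality gives
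\[
\tfrac1{10}d(y_A(t-1),y_A(t))\le\big[f_t(y_A(t-1))-f_{t-1}(y_A(t-1))\big]+\big[f_{t-1}(y_A(t-1))-f_t(y_A(t))\big].
\]
By the product rule, the first bracket is at most $15$ times the cost of those steps. The second bracket telescopes over the life of $A$ to at most $21r_A$. Since zones are disjoint,
\begin{equation}\label{eq:local}
\sum_{A,t}c_A(t)=O\Big(M+\sum_Ar_A\Big).
\end{equation}

We now send a fraction $\varphi_A(x)$ of the mass at each $x\in Z_A$ to the median. Formally, let
\[
\Gamma_t(x):=\one_x+\sum_{A\text{ alive}}\varphi_A(x)\big(\one_{y_A(t)}-\one_x\big),\qquad\nu'_t:=\sum_x\mu_t(x)\Gamma_t(x).
\]
For a $1$-Lipschitz $g$, the function $x\mapsto\Gamma_t(x)(g)$ is $O(1)$-Lipschitz, by the product rule and the disjointness of zones. We pass from time $t-1$ to time $t$ in three stages:
\begin{enumerate}
\item remove the discarded cores;
\item move the particles;
\item move the medians and add the new cores.
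\end{enumerate}
In the first and third stages, each affected core has mass at most $1.5$ and changes $\nu'(g)$ by $O(c_A(t))$. The second stage changes $\nu'(g)$ by at most a constant times the cost of the steps. Hence $\sum_t\|\nu'_t-\nu'_{t-1}\|=O(M+\sum_Ar_A)$.

\paragraph{Cores that meet a pool.} We claim that, among alive cores and anchors,
\begin{equation}\label{eq:meet}
\text{if $Z_A$ meets the pool of $a$, then $d(y_A(t),z_a)\le18s_a$, and $Z_A$ meets no other pool.}
\end{equation}
Write $r=r_A$ and $s=s_a$. If $r\le s$, the distance is at most $14r+3s\le17s$. If $r\ge2s$, then $B(z_a,2s)\subseteq B(z_A,16r)$. As $1.1+0.8>1.5$, this ball meets $B(z_A,2r)$, so it lies in $B(z_A,4r)$ and \eqref{eq:median} applies.

Now suppose that $Z_A$ meets two pools, and let $s$ be the larger of the two anchor radii. Then $20s<14r+6s$, so $r\ge2s$. Hence $B(z_A,16r)$ contains two disjoint balls of mass at least $1.1$, a contradiction.

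\paragraph{Filling one point per anchor.} Fix an anchor $a=(z_a,s)$. Its \emph{candidates} are the alive cores $A$ with $r_A\ge2^{-15}s$ whose zones meet its pool. We add a dummy candidate with $\varphi\equiv0$, median $z_a$, and deficit $1$.

The anchor maintains a \emph{leader}. When the anchor is created, it elects a candidate of minimum deficit. It holds a new election whenever the leader is discarded or the leader's deficit exceeds twice the minimum.

Let $\theta(x):=\min\{1,(3-d(x,z_a)/s)^+\}$, and let $A$ be the leader at time $t$. Define
\[
P_t:=\sum_x\mu_t(x)\theta(x)\big(\Gamma_t(x)-\varphi_A(x)\one_{y_A(t)}\big),\qquad Q_t:=P_t(X).
\]
Thus $P_t$ is the part of $\nu'_t$ that comes from the pool and was not gathered by the leader. If $\delta_A(t)>0$, then $Q_t\ge1.1-m_A(t)>\delta_A(t)$, and we set
\[
h_a(t):=\delta_A(t)\big(\one_{y_A(t)}-P_t/Q_t\big).
\]
If $\delta_A(t)=0$, or if $a$ is not alive, we set $h_a(t):=0$. By \eqref{eq:meet}, $h_a(t)$ is supported in $B(z_a,18s)$. Finally, let $\nu_t:=\nu'_t+\sum_ah_a(t)$. This measure is nonnegative, because the pools are disjoint and $\delta_A(t)/Q_t\le1$.

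\paragraph{Properties (i) and (ii).} By \eqref{eq:meet}, no anchor removes mass that a leader has gathered. So the median of every leader has $\nu_t$-mass at least $1$, and (i) follows from Lemma~\ref{lem:anchors}.

For (ii), let $r$ be the scale in $[R_t(x)/200,R_t(x)/100)$. The pair $(x,r)$ is eligible, so it overlaps an alive core $A$ with $r_A\ge r$. Then $x\in B(z_A,4r_A)$ and $B(x,\rho_t(x))\subseteq B(z_A,5r_A)$. By \eqref{eq:median}, the point $y:=y_A(t)$ satisfies $d(x,y)\le9\rho_t(x)$.

It remains to show that $\nu_t(y)\ge1-3\delta_A(t)$. This is clear if $Z_A$ meets no pool, so suppose that it meets the pool of $a$. Let $a'$ be the anchor that Lemma~\ref{lem:anchors} provides for $x$. If $a=a'$, then $s_a\le12800r_A$. Otherwise,
\[
20s_a<d(z_a,z_{a'})\le3s_a+11r_A+280000r_A.
\]
In both cases $s_a\le2^{15}r_A$, so $A$ is a candidate of $a$. The anchor therefore removes at most $2\delta_A(t)$ from the mass gathered by $A$, as required.

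\paragraph{Movement of the filling.} Creating or discarding $a$ changes $h_a$ by at most $36s$ in norm. For $a$ alive at both $t-1$ and $t$, let $c_a(t)$ be the cost of the steps at time $t$ with an endpoint in its pool, plus $\sum_Ac_A(t)$ over the cores whose zones meet the pool. By \eqref{eq:local} and \eqref{eq:meet}, we have $\sum_{a,t}c_a(t)=O(M+\sum_Ar_A)$.

Let $v(t)$ be the number of candidates created or discarded at time $t$, plus $\sum|\delta_A(t)-\delta_A(t-1)|$ over the remaining candidates. A candidate core has $r_A\ge2^{-15}s$ and $\varphi_A$ is $(1/r_A)$-Lipschitz, so $s\,v(t)=O(c_a(t))$.

Suppose first that there is no election at time $t$, and let $A$ be the leader. If its deficit is zero at $t-1$ or at $t$, then $\|h_a(t)-h_a(t-1)\|\le36s\,v(t)$. Otherwise, let $g$ be $1$-Lipschitz with $g(z_a)=0$. Using $\delta_A(t)\le\min\{1,Q_t\}$, we get
\[
|h_a(t)(g)-h_a(t-1)(g)|\le36s\,v(t)+d(y_A(t-1),y_A(t))+|P_t(g)-P_{t-1}(g)|+18s|Q_t-Q_{t-1}|.
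\]
The function $x\mapsto\Gamma(x)(g)-\varphi_A(x)g(y_A)$ is $O(1)$-Lipschitz, and it is $O(s)$ on the pool. By the product rule, its product with $\theta$ is $O(1)$-Lipschitz. The function $s\theta(1-\varphi_A)$ is also $O(1)$-Lipschitz, and both products vanish outside the pool. The three stages above thus bound the last two terms by $O(c_a(t))$. Hence $\|h_a(t)-h_a(t-1)\|=O(c_a(t))$.

Now let $t'<t$ be consecutive elections, and let $V:=\sum_{t'<\tau\le t}v(\tau)$. We claim that the old leader's deficit at $t-1$ and the new leader's deficit at $t$ are at most $4V$. This is clear if a candidate was created or discarded, since then $V\ge1$. Otherwise, let $\delta^*$ be the minimum deficit at $t'$. The election at $t$ implies $\delta^*+V>2(\delta^*-V)$, so $\delta^*<3V$, and both deficits are at most $\delta^*+V$. The election therefore changes $h_a$ by $O(sV)=O(\sum_{t'<\tau\le t}c_a(\tau))$.

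Altogether, $\sum_t\|\nu_t-\nu_{t-1}\|=O(M+\sum_Ar_A+\sum_as_a)$. Lemmas~\ref{lem:cores} and~\ref{lem:anchors} complete the proof. \qed

\section{Lower Bounds on the Offline Optimum}

Fix a deterministic polynomial-time rule that computes an optimal offline solution~\cite{CKPV91}. For a request sequence drawn from $\D$, consider the positions of its servers just after $\xi_t$ is served. Let $q_t(B)$ be the probability that none of them is in $B$, and let $\mu^*_t(B)$ be the expected number of them in $B$.

The measures $\mu^*_t$ come from a fractional schedule of weight $k$ and cost at most $\opt$. It has one particle for each pair of a request sequence and a server, weighted by the probability of the sequence. Define
\[
\gamma_t(x):=\max\Big\{r_0,\ \max_{u\in2^\Z}u\,\big(0.98-\mu^*_t(B(x,u))\big)^+\Big\}.
\]
Note that $\gamma_t(x)\le\Delta$. If $\gamma_t(x)>r_0$, then a maximizing $u$ satisfies $u>\gamma_t(x)$ and $\mu^*_t(B(x,u))<0.98$.

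The following two theorems correspond to the two main terms in Theorem~\ref{thm:round}(c).

\begin{theorem}\label{thm:thin}
$\sum_{t,x}\D_t(x)\gamma_t(x)=O(L\cdot\opt+k\Delta)$.
\end{theorem}

\begin{theorem}\label{thm:holes}
For every fixed family of cores in which simultaneously alive cores have disjoint zones,
\[
\sum_Ar_A\sum_{t:\,A\text{ alive}}\D_t(B(z_A,4r_A))\Big(q_t(B(z_A,6r_A))-\frac1{10k}\Big)^+\le\sum_Ar_A+\ln(10k)\cdot\opt.
\]
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:thin}}

We divide the timeline of each particle $p$ of $\mu^*$ into \emph{stays}. A stay that starts at time $t_0$ has \emph{center} $c:=p(t_0)$ and \emph{size} $g:=\gamma_{t_0}(c)$. It lasts as long as
\[
d(p(t),c)\le2^{-11}g\qquad\text{and}\qquad g/32\le\gamma_t(p(t))\le32g.
\]
The next stay starts at the first time $t_1$ at which this fails.

\begin{lemma}\label{lem:stays}
The sum of $w_pg$ over all stays is $O(L\cdot\opt+k\Delta)$.
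\end{lemma}
\begin{proof}
The last stays of the particles contribute at most $k\Delta$. Stays that end with $d(p(t_1),c)>2^{-11}g$ contribute $O(\opt)$. A stay that ends with $\gamma_{t_1}(p(t_1))>32g$ is followed by one that is at least $32$ times larger, so such stays account for at most $1/32$ of the sum.

Every other stay ends with $d(p(t_1),c)\le2^{-11}g$ and $\gamma_{t_1}(p(t_1))<g/32$. In particular, $g>r_0$. Let $u>g$ attain the maximum in $\gamma_{t_0}(c)$. Then
\[
\mu^*_{t_0}(B(c,u))=0.98-\frac gu,\qquad\mu^*_{t_1}(B(c,u/8))\ge\mu^*_{t_1}(B(p(t_1),u/16))\ge0.98-\frac g{2u}.
\]
Associate with the stay the watch of center $c$, radius $u/8$, weight $w_p$, and times $t_0,t_1$. The product of its radius and its gain is at least $g/16$.

These watches form a sparse family. Condition (W2) holds with the particle $p$ itself. For (W1), consider open watches of radius $u/8$ whose balls $B(c,u/4)$ share a point, and take one that started last. At its starting time, the particles of all these watches lie in its ball $B(c,u)$. They are distinct particles, so their total weight is less than $0.98$. Lemma~\ref{lem:watch} completes the proof.
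\end{proof}

Fix a scale $r$. Call $(x,t)$ an \emph{$r$-pair} if $r<\gamma_t(x)\le2r$. Its \emph{mass} is $\D_t(x)$, and it is \emph{realized} if $\xi_t=x$. Let $H_r$ be the total mass of the $r$-pairs.

We attribute each realized $r$-pair $(x,t)$ to the stay, at time $t$, of the offline server that serves it. This stay has size in $(r/32,64r]$. Let $N_r$ be the expected number of stays with size in this range.

\begin{lemma}\label{lem:alarm}
$H_r=O(N_r)$.
\end{lemma}
\begin{proof}
Let $b:=r/16$. During a stay counted by $N_r$, the server remains within distance $b/2$ of the center.

Consider the following deterministic process, which maintains a set of $r$-pairs called the \emph{pile}. At time $t$, add all $r$-pairs $(x,t)$ to the pile. Then, while the pairs of the pile located in some ball $B(z,b)$ have mass at least $5$, raise an \emph{alarm} $(z,t)$. Call these pairs the \emph{load} of the alarm, and delete from the pile all pairs located in $B(z,2b)$. At every moment, the pile has mass less than $6$ in each ball of radius $b$.

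The load of an alarm $(z,t)$ contains a pair $(x,t)$ added at time $t$. Since $\gamma_t(x)>r$ and $B(z,15b)\subseteq B(x,r)$,
\begin{equation}\label{eq:alarm}
\mu^*_t(B(z,15b))<0.98.
\end{equation}

We first bound the number $F$ of alarms. By independence, some pair in the load of $(z,t)$ is realized with probability at least $1-e^{-5}$. By \eqref{eq:alarm}, $B(z,15b)$ contains no offline server at time $t$ with probability at least $0.02$. Both events occur with probability at least $0.01$. In that case, choose a realized pair in the load and assign its stay to the alarm. All times of this stay precede $t$.

Every $r$-pair attributed to the stay lies in $B(z,2b)$, so it has been deleted once the alarm $(z,t)$ is processed. The stay is therefore not assigned to any later alarm. Hence $F\le100N_r$.

Next, call an $r$-pair $(x',t')$ a \emph{follower} of the $r$-pair $(x,t)$ if $t'>t$, $d(x,x')\le b$, and no alarm with center in $B(x,3b)$ occurs at a time in $[t,t')$. All followers of $(x,t)$ are in the pile when the last of them is added, so their total mass is less than $6$. Call a realized pair \emph{light} if at most $11$ of its followers are realized. By independence and Markov's inequality, the expected number of light pairs is at least $H_r/2$.

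Cut each stay counted by $N_r$ after every one of its times at which an alarm occurs within distance $4b$ of its center. Among the $r$-pairs attributed to one piece, each later pair is a follower of each earlier one. So a piece has at most $12$ light pairs. An alarm $(z,t)$ only cuts stays whose servers are in $B(z,5b)$ at time $t$. By \eqref{eq:alarm}, it makes fewer than one cut in expectation. Therefore $H_r/2\le12(N_r+F)=O(N_r)$.
\end{proof}

A stay of size $g$ is counted by $N_r$ only for scales $r<32g$, and these scales sum to at most $64g$. Lemmas~\ref{lem:stays} and~\ref{lem:alarm} now give
\[
\sum_{t,x}\D_t(x)\gamma_t(x)\le Tr_0+\sum_r2rH_r\le\Delta+O\Big(\sum_rrN_r\Big)=O(L\cdot\opt+k\Delta).\qed
\]

\subsection{Proof of Theorem~\ref{thm:holes}}

Fix a core $A$ that is first alive at time $t_0$. All times below are times at which $A$ is alive. Let $U:=B(z_A,4r_A)$, $V:=B(z_A,6r_A)$, $h_t:=\D_t(U)$, and $\lambda:=\ln(10k)$.

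An \emph{exit} occurs when an offline server is outside $V$ for the first time since its latest visit to $U$. Let $e_u$ be the expected number of exits at time $u$. Each exit is preceded by its own steps that start in $V$ and have total length at least $2r_A$. Since zones are disjoint, the quantities $r_A\sum_ue_u$ of all cores sum to at most $\opt$.

For each $t$, let $\tau(t)$ be the largest $\tau\ge t_0$ with $h_\tau+\dots+h_t\ge\lambda$, or $t_0$ if there is none. Suppose that $V$ contains no server at time $t$. Then either no request fell in $U$ during $[\tau(t),t]$, or an exit occurred during $(\tau(t),t]$. By independence,
\[
q_t(V)\le\frac1{10k}+e^{-(h_{t_0}+\dots+h_t)}+\sum_{\tau(t)<u\le t}e_u.
\]
Subtract $1/(10k)$, multiply by $h_t$, and sum over $t$. The exponential terms sum to at most $\int_0^\infty e^{-y}\,dy=1$. If $\tau(t)<u\le t$, then $h_u+\dots+h_t<\lambda$, so each $e_u$ receives a total coefficient of at most $\lambda$. Hence
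\[
\sum_th_t\Big(q_t(V)-\frac1{10k}\Big)^+\le1+\lambda\sum_ue_u.
\]
Multiplying by $r_A$ and summing over the cores proves the theorem. \qed

\section{General Metrics}

We now state the main theorem.

\begin{theorem}[Main Theorem]\label{thm:main}
Let $(X,d)$ be any metric space with $n$ points and diameter $\Delta$, and let the requests be drawn from $\D=\prod_{t=1}^T\D_t$. There is a polynomial-time algorithm $\mathcal A$ that uses $O(k\log(nT))$ independent samples from each $\D_t$, has no other knowledge of $\D$, and satisfies
\[
\cost(\mathcal A;\D)\le O(\log(2k))\cdot\opt+O(k\Delta).
\]
The competitive ratio is optimal up to a constant factor.
\end{theorem}

The proof has three parts. The samples define a fractional schedule that approximates $\mu^*$. Theorem~\ref{thm:round} rounds it. Theorems~\ref{thm:thin} and~\ref{thm:holes} bound the distance from the requests to the rounded schedule.

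\begin{proof}
Arrange the samples into $N:=\lceil1000k\ln(2n^2T^2)\rceil$ independent request sequences, and solve each one offline. Turn each of the $Nk$ server trajectories into a particle of weight $(1+\frac1{2k})/N$. The resulting fractional schedule $\mu$ has total weight $k+\frac12$, and $\E[M]\le\frac32\opt$. The algorithm rounds it by Theorem~\ref{thm:round} and follows the result as in Lemma~\ref{lem:schedule}. By Theorem~\ref{thm:round}(b), it remains to bound $\sum_{t,x}\D_t(x)\,\E[d(x,C_t)]$.

Let $\hat q_t(B)$ be the fraction of the $N$ solutions with no server in $B$ at time $t$. Let $\mathcal E$ be the event that, for every $t$ and each of the at most $n^2$ balls $B$,
\[
\hat q_t(B)\le2q_t(B)+\frac1{50k},\qquad\text{and}\qquad\mu^*_t(B)\ge0.95\ \Longrightarrow\ \mu_t(B)\ge0.9.
\]
The first condition concerns an average of independent indicators, and the second an average of independent counts in $[0,k]$. By Chernoff bounds, each fails with probability at most $e^{-N/(1000k)}$. Hence $\mathcal E$ fails with probability at most $1/T$, and its failure contributes at most $\Delta$ to the sum.

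Fix samples for which $\mathcal E$ holds. This also fixes the cores. For the power of two $u\in[34\gamma_t(x),68\gamma_t(x))$, we have $\mu^*_t(B(x,u))\ge0.98-1/34>0.95$. Thus $\rho_t(x)\le68\gamma_t(x)$. Moreover, every ball $B$ satisfies
\[
1-\mu_t(B)\le\Big(1+\frac1{2k}\Big)\Big(\hat q_t(B)-\frac1{2k+1}\Big)\le3\Big(q_t(B)-\frac1{10k}\Big)^+.
\]
Substituting both bounds into Theorem~\ref{thm:round}(c) and applying Theorems~\ref{thm:thin} and~\ref{thm:holes}, we obtain
\[
\sum_{t,x}\D_t(x)\,\E[d(x,C_t)]=O\Big(L\cdot\opt+k\Delta+\sum_Ar_A\Big)=O(L\cdot\opt+LM+k\Delta).
\]
Taking the expectation over the samples proves the upper bound.

Optimality is the classical lower bound for paging~\cite[Chapter 13]{MR95}. Take i.i.d.\ uniform requests on $k+1$ points at mutual distance $1$. Every online algorithm pays at least $1/(k+1)$ per request in expectation, whereas the offline optimum moves once per $\Theta(k\log(2k))$ requests in the long run.
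\end{proof}

\section{Discussion and Future Directions}

We have shown that the optimal competitive ratio for $k$-server with independent requests is $\Theta(\log k)$. The second logarithmic factor in the adversarial lower bound therefore requires correlation between the requests.

Three questions remain open. First, our algorithm uses $O(k\log(nT))$ samples per distribution, and we do not know whether a single sample suffices, as it does in \cite{LVY25}. Second, the lower bound uses a uniform metric, so a constant ratio might be possible on the line or in bounded dimension. Third, removing the factor $L$ from Theorem~\ref{thm:round}(b) would be a natural route to a constant approximation of the best online policy on general metrics.

\appendix
\section{Proof of Lemma~\ref{lem:watch}}\label{app:watch}

Let $\varepsilon:=1/(8\log_2(k+3))$. Consider a step from $y$ to $y'$ at time $t$, of length $\ell>0$. Say that it \emph{touches} a watch with center $z$ and radius $r$ if the watch is open at time $t-1$ and $y$ or $y'$ lies in $B(z,2r)$. The step is \emph{long} for this watch if $\ell\ge\varepsilon r$, and \emph{short} otherwise. The \emph{charge} of a step to a watch that it touches is
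\[
\min\{\ell,r\}\quad\text{if it is long,}\qquad\frac{\ell}{\max\{1,\mu_{t-1}(B(y,\varepsilon r))\}}\quad\text{if it is short.}
\]
We prove two claims. First, the charges of one step, weighted by the watch weights $\omega$, sum to $O(L\ell)$. Second, the charges to one watch $W$, weighted by the particle weights $w_p$, sum to at least $r\cdot\gain(W)/12$. The lemma follows by counting the weighted charges in both ways.

\paragraph{The charges of one step.} By (W1), the touched watches of any given radius have total weight at most $2$. The long charges therefore sum to at most $\sum_{r\le\ell/\varepsilon}2\min\{\ell,r\}=O(L\ell)$, where $r$ ranges over powers of two.

Let $\omega_j\le2$ be the total weight of the touched watches of radius $2^j$ for which the step is short, and let $\Omega_j:=\sum_{i\le j}\omega_i$. By (W2), $\Omega_j\le2k+1$. For such a watch of radius $2^i$, the set given by (W2) at time $t-1$ lies within distance $(2^{12}+3)2^i$ of $y$. With $J:=\lceil\log_2((2^{12}+3)/\varepsilon)\rceil=O(L)$, this gives
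\[
\mu_{t-1}(B(y,\varepsilon2^j))\ge\Omega_{j-J}/2\ge(\Omega_j-2J)/2.
\]
The indices with $\Omega_j\le4J$ contribute at most $4J\ell$. Every other index contributes at most $4\ell\omega_j/\Omega_j\le4\ell\ln(\Omega_j/\Omega_{j-1})$. Here $\Omega_{j-1}\ge2$, so these terms telescope to $O(L\ell)$.

\paragraph{The charges to one watch.} For $u\in[r,2r]$, let $m(u)$ be the total weight of the particles that are outside $B(z,2r)$ at time $t_0$ and inside $B(z,u)$ at some time in $(t_0,t_1]$. The function $m$ is nondecreasing, and $m(r)\ge\gain(W)$. Throughout $[t_0,t_1]$, the ball $B(z,u)$ has mass at most $2+m(u)$.

Let $u\in[r,2r-2\varepsilon r]$. Each particle counted by $m(u)$ makes a step that touches $W$ and crosses \emph{level} $u$, meaning that $d(y,z)>u\ge d(y',z)$. If this step is short, then $B(y,\varepsilon r)\subseteq B(z,u+2\varepsilon r)$, so the denominator of its charge is at most $2+m(u+2\varepsilon r)$. The levels in $[r,2r]$ that one step crosses have measure at most $\min\{\ell,r\}$. Hence the weighted charges to $W$ sum to at least
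\[
\int_r^{2r-2\varepsilon r}\frac{m(u)}{2+m(u+2\varepsilon r)}\,du.
\]

The function $f(u):=\log_2(2+m(u))$ is nondecreasing and takes values in $[1,\log_2(k+3)]$. Therefore
\[
\int_r^{2r-2\varepsilon r}\big(f(u+2\varepsilon r)-f(u)\big)\,du\le2\varepsilon r\log_2(k+3)=\frac r4.
\]
It follows that $2+m(u+2\varepsilon r)\le2(2+m(u))$ on a set of levels of measure at least $r-2\varepsilon r-r/4\ge r/2$. On this set, the first integrand is at least $m(u)/(2(2+m(u)))\ge\gain(W)/6$. The charges thus sum to at least $r\cdot\gain(W)/12$. \qed

\end{document}
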